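\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[teo]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\nrm}[1]{\Vert #1\Vert_\infty}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf Cutoff profile for the Repeated Balls into Bins dynamics at arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Repeated Balls-into-Bins (RBB) process, $N$ balls occupy $L$ bins, and in every round each non-empty bin sends one ball to a uniformly chosen bin.
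For a fixed density $r=N/L$ the mixing time of this nonreversible chain was known to be of order $L$.
We prove cutoff at time $\frac L2\big(r^2+r\sqrt{1+r^2}+\arsinh r\big)$ and find the limit profile for any $N,L\to\infty$, with no restriction on the density.
The profile is Gaussian, with an explicit window, if $N^2/L\to\infty$, and Poissonian if $N^2/L$ converges.
We also show that for $r\geq1$ the mixing time from any configuration with maximal load $h$ is of order $rh+r^2\log L$, and we compute its exact asymptotics when the first term dominates.
\end{abstract}

\section{Introduction}

Distribute $N$ balls among $L$ bins and let $r=N/L$.
In each round all the non-empty bins simultaneously release one ball, and the released balls choose their new bins independently and uniformly.
The vector of loads is a finite Markov chain, the \emph{Repeated Balls-into-Bins process} of Becchetti, Clementi, Natale, Pasquale and Posta \cite{BCNPP}.
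It describes a closed network of queues with synchronous service, or tokens circulating among parallel processors.
It is also a parallel version of the constant rate zero-range process on the complete graph, so we shall speak of \emph{particles} and \emph{sites}.
Unlike the zero-range process, it is not reversible and no formula for its invariant measure is available.

For fixed $r$, Cancrini and Posta identified the mean field limit \cite{CP19}.
In \cite{CP20} they proved that the mixing time from a configuration $\eta$ is at most $c(\nrm\eta+(\log L)^c)$, with $c$ depending on $r$, so that the worst case mixing time is of order $L$.
To our knowledge this is the best previous result on the mixing time.
For $N\geq L$, Los and Sauerwald \cite{LS} showed that the maximal load falls to $O(r\log N)$ in $O(N^2/L)$ rounds, and that this load has the correct order when $N$ is polynomial in $L$.
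More is known for the mean field zero-range process with bounded density.
Merle and Salez \cite{MS} proved cutoff for constant rates and conjectured a Gaussian profile in a window of order $\sqrt L$.
Hermon and Salez \cite{HS} extended cutoff to bounded monotone rates.

We prove three results for the RBB process, all allowing $N$ to be arbitrarily large compared with $L$.
Theorem~\ref{teo:ord} replaces the bound of \cite{CP20} by one that has the correct order for every initial configuration and every density bounded away from zero.
Theorem~\ref{teo:cut} gives the leading constant, hence cutoff, from every configuration whose maximal load is much larger than at equilibrium.
Theorem~\ref{teo:pro} gives the worst case distance to equilibrium inside the cutoff window.
In particular it establishes the RBB analogue of the conjecture of \cite{MS}.

The underlying picture is that of \cite{MS,HS}: the high sites slowly dissolve into a phase which stays close to equilibrium, and the chain mixes when the last of them disappears.
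As in \cite{HS,CP20} we use path coupling \cite{BD} and a tagged particle.
Two further ingredients give sharp estimates without any knowledge of the invariant measure.

First, we do not wait for two tagged particles to jump together.
We compare their laws conditionally on all the other particles.
The difference of these laws obeys a linear recursion, for which we prove an $\ell^2$ contraction inequality valid in every environment.

Second, the drift of $\sum_x\eta_x^2$ is an explicit function of the fraction of empty sites.
This is the computation behind the Pollaczek--Khinchine formula, and it was used as an inequality in \cite{LS}.
Its exact form, combined with a variance bound, determines the speed of dissolution precisely enough for a central limit theorem.

Section~\ref{sec:not} contains the notations and the results.
In Section~\ref{sec:main} we deduce them from six lemmata, which are proved in Sections~\ref{sec:exp}--\ref{sec:low}.

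\section{Notations and main results}
\label{sec:not}

Let $[L]:=\{1,\dots,L\}$, $\Omega:=\{\eta\in\mathbb Z_+^L\colon\sum_x\eta_x=N\}$ and
\[
r:=N/L,\qquad R:=1+r .
\]
We write $\ee_x$ for the configuration with a single particle at $x$, $\nrm\eta:=\max_x\eta_x$, and $\Vert\cdot\Vert$ for the total variation distance.

We use the construction of \cite{CP20}.
Let $U_y(t)$, $y\in[L]$, $t\geq1$, be independent and uniform on $[L]$, and set
\begin{equation}
\label{eq:def}
\eta_x(t+1):=(\eta_x(t)-1)^++B_x(t+1),\qquad
B_x(t+1):=\sum_y\ind_{\{\eta_y(t)>0,\ U_y(t+1)=x\}} .
\end{equation}
Copies of the process driven by the same variables preserve the coordinatewise order.
As they also preserve the number of particles, changing one variable $U_y(u)$ affects each later configuration by the position of at most one particle.

The state $N\ee_1$ is accessible from every state and has a loop.
Hence the law $P^t_\eta$ of $\eta(t)$ given $\eta(0)=\eta$ converges to a unique invariant measure $\nu$, which is exchangeable.
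Put
\[
d_\eta(t):=\Vert P^t_\eta-\nu\Vert,\qquad d(t):=\max_{\eta\in\Omega}d_\eta(t),\qquad
\tmix(\eta,\epsilon):=\inf\{t\colon d_\eta(t)<\epsilon\}.
\]

Unless otherwise stated, \emph{constants} $c,C,\dots$ are positive and universal, and $L$ is larger than a suitable constant.
Limits are taken as $L\to\infty$, with $N$ and $\eta$ depending on $L$ in an arbitrary way.
The symbols $o_\PP$, $O_\PP$ refer to convergence and boundedness in probability, and \emph{w.h.p.}\ means with probability tending to one.

\begin{teo}
\label{teo:ord}
There is a constant $C$ such that for all $L\geq C$, $N\geq1$ and $\eta\in\Omega$
\begin{equation}
\label{eq:up}
d_\eta(t)\leq L^{-4}\qquad\text{for all }t\geq C\big(R\nrm\eta+R^2\log L\big).
\end{equation}
Conversely, for every $r_0>0$ and $\epsilon\in(0,1)$ there is $c=c(r_0,\epsilon)>0$ such that
\[
\tmix(\eta,\epsilon)\geq c\big(R\nrm\eta+R^2\log L\big)
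\]
for all $L\geq1/c$, $r\geq r_0$ and $\eta\in\Omega$.
\end{teo}

For $\lambda\geq0$ define
\[
\psi(\lambda):=\sqrt{1+\lambda^2}+\lambda,\qquad
\zeta(\lambda):=1/\psi(\lambda)=\psi(\lambda)-2\lambda .
\]
The number $\zeta(\lambda)$ is the probability that a stationary $M/D/1$ queue with mean length $\lambda$ is empty.
We have $1+\lambda\leq\psi(\lambda)\leq1+2\lambda$, and $\psi$ and $\zeta$ are Lipschitz with constants $2$ and $1$.
For $\eta\in\Omega$ let
\[
H_\eta(u):=\frac1L\sum_x\eta_x\wedge u,\qquad
G_\eta(u):=\int_0^u\psi(H_\eta(u'))\,du',\qquad
T(\eta):=G_\eta(\nrm\eta).
\]
By concavity $ru/\nrm\eta\leq H_\eta(u)\leq r$ for $u\leq\nrm\eta$, so $R\nrm\eta/2\leq T(\eta)\leq2R\nrm\eta$.

\begin{teo}
\label{teo:cut}
If $\nrm\eta/(R\log L)\to\infty$, then $\tmix(\eta,\epsilon)/T(\eta)\to1$ for every $\epsilon\in(0,1)$.
\end{teo}

Finally, with $p:=\psi(r)$, define
\begin{align*}
T_*&:=T(N\ee_1)=L\int_0^r\psi(\lambda)\,d\lambda=\frac L2\big(r^2+r\sqrt{1+r^2}+\arsinh r\big),\\
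\sigma^2&:=L\int_0^r\psi(\lambda)^2(\psi(\lambda)-1)\,d\lambda=\frac L{24}(p-1)^2(3p^2+2p+7).
\end{align*}
Up to universal factors, $T_*\asymp LrR$ and $\sigma\asymp\sqrt L\,rR$.

\begin{teo}
\label{teo:pro}
Let $L\to\infty$ and $N\to\infty$.
\begin{itemize}
\item[(i)] If $N^2/L\to\infty$, then for every $\alpha\in\mathbb R$
\[
d\big(\lfloor T_*+\alpha\sigma\rfloor\big)\longrightarrow\frac1{\sqrt{2\pi}}\int_\alpha^\infty e^{-u^2/2}\,du .
\]
\item[(ii)] If $N^2/(2L)\to\mu\in[0,\infty)$, then $d(N+k)\to\PP(\mathrm{Poisson}(\mu)>k)$ for every $k\in\mathbb Z$.
\end{itemize}
\end{teo}

\begin{re}
For $N=L$ the cutoff is at $T_*\approx1.648\,L$, with $\sigma\approx1.563\sqrt L$.
For $r\to\infty$ we have $T_*\sim N^2/L$ and $\sigma\sim\sqrt2\,N^2/L^{3/2}$.
When $\nrm\eta=O(R\log L)$ we only obtain the estimates of Theorem~\ref{teo:ord}, and we leave open whether there is cutoff from such configurations.
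\end{re}

We shall use three standard tools.
Let $F$ be a function of $n$ independent variables, and let $F^{(i)}$ be obtained by resampling the $i$-th one.
The \emph{Efron--Stein inequality} states that $\Var F\leq\sum_i\EE[((F^{(i)}-F)^+)^2]$, and the $i$-th term equals the mean of the variance of $F$ given the other variables.
If $|F^{(i)}-F|\leq b$ for all $i$, \emph{McDiarmid's inequality} gives $\PP(F>\EE F+u)\leq e^{-2u^2/(nb^2)}$.
See \cite{BLM} for both.
By the \emph{martingale central limit theorem} \cite{HH}, a sum of martingale differences is asymptotically standard normal if the sum of their conditional variances tends to $1$ in probability and the sum of their fourth moments tends to $0$.

\section{Proof of the main results}
\label{sec:main}

Let $(\cF_t)$ be the filtration generated by $\eta(0)$ and the variables $U_y(t)$.
Let $z(t)$ be the fraction of empty sites at time $t$, and $w(t):=1-z(t)\leq1\wedge r$.
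Given $\cF_t$, the variable $B_x(t+1)$ is binomial with parameters $Lw(t)$ and $1/L$.
Define
\begin{gather*}
\Lambda(t):=\sum_{u<t}z(u),\qquad M_x(t):=\sum_{u<t}\big(B_x(u+1)-w(u)\big),\qquad W_x(t):=M_x(t)-\Lambda(t),\\
Q_x(t):=1+\max_{0\leq u\leq t}\big(W_x(t)-W_x(u)\big),\qquad \tau_x:=\inf\{t\geq0\colon\eta_x(t)=0\}.
\end{gather*}
Equation \eqref{eq:def} reads $\eta_x(t+1)=\eta_x(t)\vee1+W_x(t+1)-W_x(t)$.
Iterating, we get
\begin{equation}
\label{eq:lin}
(\eta_x+W_x(t))^+\leq\eta_x(t)\leq(\eta_x+W_x(t))\vee Q_x(t).
\end{equation}
Moreover $\eta_x(t)=\eta_x+W_x(t)$ for $t\leq\tau_x$, and $\eta_x(t)\leq Q_x(t)$ for $t\geq\tau_x$.
The increments of the martingale $M_x$ satisfy
\begin{equation}
\label{eq:mgf}
\EE\big[e^{\beta(M_x(t+1)-M_x(t))}\,\big|\,\cF_t\big]\leq\exp(e^\beta-1-\beta),
\end{equation}
which is at most $e^{\beta^2}$ for $|\beta|\leq1$.

The first lemma controls the occupation numbers uniformly in the density.

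\begin{lemma}
\label{lem:exp}
There are constants $a,\gamma,C$ such that, with $\theta:=a/R$, for every initial configuration with at most $N$ particles and all $x,t$,
\[
\EE e^{-\theta\Lambda(t)}+\EE e^{\theta W_x(t)}\leq Ce^{-\gamma t/R^2},\qquad
\EE\exp\Big(\theta\max_{t\leq u\leq t+R^2}Q_x(u)\Big)\leq C .
\]
\end{lemma}

By \eqref{eq:lin} it follows that
\begin{equation}
\label{eq:tail}
\PP(\tau_x>t)\leq Ce^{\theta\eta_x-\gamma t/R^2},\qquad
\EE e^{\theta\eta_x(t)}\leq C\big(1+e^{\theta\eta_x-\gamma t/R^2}\big).
\end{equation}
Fix a large constant $A$ and call $\eta$ \emph{flat} if $\nrm\eta\leq AR\log L$.
By union bounds, and Doob's inequality with \eqref{eq:mgf} for (F3), each of the following holds with probability at least $1-L^{-6}$.
\begin{itemize}
\item[(F1)] $Q_x(u)\leq AR\log L$ for all $x$ and all $u\leq L^2R^2$.
\item[(F2)] $\eta(t)$ is flat, for a given $t\geq CR\nrm\eta$. In particular $\nu(\text{flat})\geq1-L^{-6}$.
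\item[(F3)] $|M_x(u)|\leq9\sqrt{t\log L}$ for all $x$ and all $u\leq t$, for a given $t\geq\log L$.
\end{itemize}

The second lemma says that flat configurations are forgotten quickly.

\begin{lemma}
\label{lem:flat}
There is a constant $C$ such that $\Vert P^t_\eta-P^t_\xi\Vert\leq L^{-6}$ for all flat $\eta,\xi\in\Omega$ and all $t\geq CR^2\log L$.
\end{lemma}

\begin{proof}[Proof of \eqref{eq:up}]
Average Lemma~\ref{lem:flat} over $\xi\sim\nu$ to get $d_\eta(t)\leq2L^{-6}$ for flat $\eta$ and $t\geq CR^2\log L$.
For a general $\eta$, first apply (F2) and the Markov property.
\end{proof}

From now on
\[
s:=\lceil C_*R^2\log L\rceil .
\]
The constant $C_*\geq10$ is so large that, from any flat configuration with at most $N$ particles, the law at time $s$ is within $L^{-4}$ of the corresponding invariant measure, and $\PP(\tau_1>s)\leq1/L$.

The next two lemmata describe the dissolution of the high sites.
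Their proofs use \eqref{eq:up}.
We write $\tau_*$ for the time $\tau_1$ of the process started from $N\ee_1$.

\begin{lemma}
\label{lem:lln}
Let $h:=\nrm\eta$ satisfy $h/(R\log L)\to\infty$, and fix $K>0$.
For every deterministic $t\leq KRh$ we have $G_\eta(\Lambda(t))=t+o_\PP(Rh)$.
\end{lemma}

Under the same assumption, \eqref{eq:lin}, (F1) and (F3) show that w.h.p.
\begin{equation}
\label{eq:str}
\max_x\max_{t\leq KRh}\big|\eta_x(t)-(\eta_x-\Lambda(t))^+\big|\leq D:=9\sqrt{KRh\log L}=o(h).
\end{equation}

\begin{lemma}
\label{lem:clt}
If $N\geq L^{3/5}$, then $(\tau_*-T_*)/\sigma$ converges in law to a standard normal variable.
\end{lemma}

The last two lemmata concern very low densities and very short times.

\begin{lemma}
\label{lem:sparse}
If $N\to\infty$ and $N\leq L^{3/5}$, then $\sup_t|d(t)-\PP(N+\Pi>t)|\to0$, where $\Pi$ is Poisson with mean $N^2/(2L)$.
\end{lemma}

\begin{lemma}
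\label{lem:log}
For every $r_0>0$ there is $c=c(r_0)>0$ such that $d_\eta(\lfloor cR^2\log L\rfloor)\to1$ whenever $r\geq r_0$ and $\eta\in\Omega$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{teo:cut}]
Write $h=\nrm\eta$ and $T=T(\eta)$.
We have $1\leq G_\eta'\leq2R$, and $G_\eta'\geq R/2$ on $[h/2,\infty)$.
Fix $\delta>0$.
At time $t=\lfloor(1-\delta)T\rfloor$, Lemma~\ref{lem:lln} gives $h-\Lambda(t)\geq\delta h/8$ w.h.p.
By \eqref{eq:str}, w.h.p.\ $\eta(t)$ is not flat, so $d_\eta(t)\to1$.

At time $t=\lfloor T\rfloor$ the same lemma gives $(h-\Lambda(t))^+=o_\PP(h)$, hence $\nrm{\eta(t)}=o_\PP(h)$.
By \eqref{eq:up} and the Markov property, $d_\eta(\lfloor(1+\delta)T\rfloor)\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{teo:ord}]
If the lower bound failed, there would be a sequence with $L\to\infty$ along which $\tmix(\eta,\epsilon)=o(R\nrm\eta+R^2\log L)$.
Along a subsequence $\nrm\eta/(R\log L)$ either diverges or is bounded.
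This contradicts Theorem~\ref{teo:cut} in the first case and Lemma~\ref{lem:log} in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:pro}]
We first observe that, for every $\eta\in\Omega$ and with the same driving variables,
\begin{equation}
\label{eq:worst}
\tau_1\leq\tau_* .
\end{equation}
Indeed, let $\eta^*(t)$ start from $N\ee_1$.
The inequalities $\eta_x(t)\geq\eta^*_x(t)$, $x\neq1$, hold at time $0$.
They are preserved by \eqref{eq:def} as long as site $1$ is occupied in both processes.
By conservation, $\eta_1(t)\leq\eta_1^*(t)$ for $t\leq\tau_1\wedge\tau_*$, which gives \eqref{eq:worst}.

Passing to subsequences, we may treat the cases $N\leq L^{3/5}$ and $N\geq L^{3/5}$ separately.
In the first one $T_*=N+N^2/(2L)+o(1)$ and $\sigma^2\sim N^2/(2L)$, so both statements follow from Lemma~\ref{lem:sparse}.

Let $N\geq L^{3/5}$ and $t=\lfloor T_*+\alpha\sigma\rfloor$.
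Then $s=o(\sigma)$, so by Lemma~\ref{lem:clt} it suffices to prove
\begin{equation}
\label{eq:sand}
\PP(\tau_*>t+s)-o(1)\leq d(t)\leq\PP(\tau_*>t-s)+o(1).
\end{equation}
By the choice of $s$, $\PP(\tau_*>t+s)\leq\PP(\eta^*(t)\text{ is not flat})+1/L$.
With (F2) this gives the first inequality.

For the second, let $\eta$ maximize $d_\eta(t)$, and assume by symmetry that $\eta_1=\nrm\eta=:h$.
Suppose that $h\leq3N/4$.
We have $H_\eta(u)\leq r-(h-u)/L$ for $u\leq h$, and $\psi(\lambda/4)\geq\psi(\lambda)/4$.
Therefore
\[
T(\eta)\leq L\int_{r/4}^r\psi(\lambda)\,d\lambda\leq\tfrac{15}{16}T_* .
\]
Since $\sigma=o(T_*)$, we get $d_\eta(t)\to0$, from \eqref{eq:up} along subsequences where $h=o(N)$ and from Theorem~\ref{teo:cut} along those where $h/N$ is bounded below.

Suppose now that $h>3N/4$.
By (F3), w.h.p.\ $|M_x(u)|\leq N/8$ for all $x$ and $u\leq t$.
If moreover $\tau_1\leq t$, then for $x\neq1$
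\[
\eta_x+W_x(\tau_1)=\eta_x-\eta_1+M_x(\tau_1)-M_1(\tau_1)<0 .
\]
Thus, outside an event of probability $o(1)$, $\eta(\tau_1)$ is flat on $\{\tau_1\leq t\}$, by \eqref{eq:lin} and (F1).
The strong Markov property and \eqref{eq:worst} give the second inequality in \eqref{eq:sand}.
\end{proof}

\section{Exponential bounds on the occupation numbers}
\label{sec:exp}

The starting point, as in \cite{LS}, is that in a time of order $R^2$ a typical site is empty for about $R$ steps.

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Let $b:=\lceil14R\rceil^2$, and let $\tilde B_x$ be the number of pairs $(y,u)$ with $u\leq b$ and $U_y(u)=x$.
Site $x$ releases at most $\eta_x+\tilde B_x$ particles in the first $b$ steps.
Hence
\[
\Lambda(b)\geq Y:=\frac1L\sum_x(b-\tilde B_x-\eta_x)^+ .
\]
The binomial variable $\tilde B_x$ has mean $b$, variance $\varsigma^2\in[b/2,b]$ and fourth central moment at most $5\varsigma^4$.
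By H\"older's inequality
\[
\EE(b-\tilde B_x)^+=\tfrac12\EE|\tilde B_x-b|\geq\varsigma/(2\sqrt5)\geq\sqrt b/7 .
\]
So $\EE Y\geq\sqrt b/7-r\geq\sqrt b/14$, while $\EE Y^2\leq b$.
For $0\leq\beta\leq1/(14\sqrt b)$ we obtain
\[
\EE e^{-\beta\Lambda(b)}\leq1-\beta\sqrt b/14+\beta^2b/2\leq e^{-\beta\sqrt b/28}.
\]
This holds for every initial configuration.
By the Markov property and $\sqrt b\leq15R$, we get $\EE e^{-\beta\Lambda(t)}\leq2e^{-\beta t/(420R)}$ for all $t$.
Then \eqref{eq:mgf} and the Cauchy--Schwarz inequality give
\[
\EE e^{\theta W_x(t)}\leq\big(\EE e^{2\theta M_x(t)}\,\EE e^{-2\theta\Lambda(t)}\big)^{1/2}
\leq2\exp\big\{(2a^2-a/420)\,t/R^2\big\}.
\]
The choice $a=10^{-3}$ proves the first estimate.

For a time interval $I$ of length at most $2R^2$, let $O(I)$ be the oscillation of $M_x$ on $I$.
By \eqref{eq:mgf} and Doob's $L^2$ inequality for $e^{\pm\theta M_x}$, the conditional mean of $e^{\theta O(I)}$ given the past before $I$ is at most $C$.
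Put $t_k:=(t-k\lceil R^2\rceil)^+$.
Since $\Lambda$ is nondecreasing,
\[
\max_{t\leq u\leq t+R^2}Q_x(u)\leq1+\max_{k\geq0}\Big\{O([t_{k+1},t_k])+W_x(t)-W_x(t_k)\Big\}+O([t,t+R^2]),
\]
where $k$ runs up to the first index with $t_{k+1}=0$.
The three random terms refer to consecutive time intervals.
Conditioning successively and using the first estimate, the index $k$ contributes at most $Ce^{-\gamma k}$ to the exponential moment.
Summing over $k$ concludes the proof.
\end{proof}

\section{The law of a tagged particle}
\label{sec:tag}

In this section we prove Lemma~\ref{lem:flat}.
We may assume $N\geq2$.
Let $(\eta(t))$ be a process with $N-1$ particles, called the \emph{background}, and let $E_t$ be its set of empty sites at time $t$.
A \emph{tagged particle} evolves by
\[
X(t+1):=X(t)\ \text{ if }X(t)\notin E_t,\qquad X(t+1):=U_{X(t)}(t+1)\ \text{ if }X(t)\in E_t .
\]
Then $\eta(t)+\ee_{X(t)}$ solves \eqref{eq:def}.
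The variables used by the tagged particle are not used by the background.
So, given the whole background, $X$ is a Markov chain which jumps to a uniform site exactly when it is alone.

We call $\eta+\ee_x$ and $\eta+\ee_y$ \emph{adjacent}.
The following estimate is of the type known for chains with nonnegative Ollivier curvature \cite{Mu,MuS}.
It is the reason why Lemma~\ref{lem:flat} contains $\log L$ and not $\log N$.

\begin{lemma}
\label{lem:smooth}
If $\xi,\xi'\in\Omega$ are adjacent, then $\Vert P^t_\xi-P^t_{\xi'}\Vert\leq\sqrt{L/t}$ for all $t\geq1$.
\end{lemma}

\begin{proof}
Use a common background and two tagged particles $X,Y$.
After one step the two configurations are $\chi+\ee_U+\ee_{X(1)}$ and $\chi+\ee_U+\ee_{Y(1)}$.
Here $U$ is the destination of one moving background particle, and it is uniform and independent of $(\chi,X(1),Y(1))$.
Considering the events $\{U=Y(1)\}$ and $\{U=X(1)\}$, we see that both $P^1_\xi$ and $P^1_{\xi'}$ dominate $\pi/L$, where $\pi$ is the law of $\chi+\ee_{X(1)}+\ee_{Y(1)}$.
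Hence $|P^1_\xi g-\pi g|^2\leq L\Var_{P^1_\xi}g$ for every function $g$, and
\begin{equation}
\label{eq:ov}
|P^1_\xi g-P^1_{\xi'}g|^2\leq2L\big(\Var_{P^1_\xi}g+\Var_{P^1_{\xi'}}g\big).
\end{equation}

Let $0\leq f\leq1$, and consider the martingales $F_u:=P^{t-u}_{\xi(u)}f$ and $F'_u:=P^{t-u}_{\xi'(u)}f$.
The configurations $\xi(u)$ and $\xi'(u)$ remain adjacent or equal.
So for $u<t$, Jensen's inequality and \eqref{eq:ov} give
\[
(F_0-F_0')^2\leq\EE(F_u-F_u')^2\leq2L\,\EE\big[(F_{u+1}-F_u)^2+(F'_{u+1}-F'_u)^2\big].
\]
Summing over $u<t$ we get $t(F_0-F_0')^2\leq2L(\Var F_t+\Var F_t')\leq L$.
\end{proof}

Let $v_t$ be the difference of the conditional laws, given the background, of two tagged particles at time $t$.
Then $\sum_xv_t(x)=0$ and
\begin{equation}
\label{eq:v}
v_{t+1}(x)=v_t(x)\ind_{\{x\notin E_t\}}+\frac1L\sum_{y\in E_t}v_t(y).
\end{equation}
Put $\Psi_t:=\sum_xv_t(x)^2$, so that $\Psi_0\leq2$.
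Define also
\[
m_t:=-\frac1L\sum_{u<t}\sum_{y\in E_u}v_u(y),\qquad\phi_t:=v_t+m_t .
\]
Then $m_t$ is the average of $\phi_t$ over the sites, and \eqref{eq:v} becomes
\begin{equation}
\label{eq:phi}
\phi_{t+1}(x)=m_t\ \text{ if }x\in E_t,\qquad\phi_{t+1}(x)=\phi_t(x)\ \text{ if }x\notin E_t .
\end{equation}
The next result is deterministic, and holds for any sequence of sets $E_t$.

\begin{lemma}
\label{lem:det}
For all $t'<t$,
\[
\Psi_{t'}-\Psi_t\geq\frac14\sum_{x\in E_{t'}\cup\dots\cup E_{t-1}}v_{t'}(x)^2 .
\]
\end{lemma}

\begin{proof}
We may take $t'=0$, so that $m_0=0$ and $\phi_0=v_0$.
By \eqref{eq:phi},
\begin{equation}
\label{eq:diss}
\Psi_{u+1}\leq\sum_x(\phi_{u+1}(x)-m_u)^2=\Psi_u-\sum_{x\in E_u}v_u(x)^2 .
\end{equation}
Let $\rho:=\max_{u\leq t}|m_u|$, attained at time $u^*$.
Each $\phi_{u^*}(x)$ either equals $v_0(x)$ or lies in $[-\rho,\rho]$.
Therefore
\[
\Psi_t\leq\Psi_{u^*}=\sum_x\big(\phi_{u^*}(x)^2-\rho^2\big)\leq\sum_x\big(v_0(x)^2-\rho^2\big)^+,
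\]
that is, $\Psi_0-\Psi_t\geq\sum_x(|v_0(x)|\wedge\rho)^2$.

On the other hand, at the first time $u<t$ with $x\in E_u$ we have $|v_u(x)|=|v_0(x)-m_u|\geq(|v_0(x)|-\rho)^+$.
By \eqref{eq:diss}, $\Psi_0-\Psi_t$ is at least the sum of $((|v_0(x)|-\rho)^+)^2$ over $x\in E_0\cup\dots\cup E_{t-1}$.
The lemma follows from $v^2\leq2(|v|\wedge\rho)^2+2((|v|-\rho)^+)^2$.
\end{proof}

It remains to show that $v_t$ does not concentrate on sites which stay occupied for a long time.

\begin{pro}
\label{pro:psi}
If the background is initially flat, then $\EE\Psi_t\leq L^{-16}$ for $t\geq CR^2\log L$.
\end{pro}

\begin{proof}
By \eqref{eq:tail} there is an integer $t_0\leq CR^2\log L$ such that $\EE e^{\theta\eta_x(t)}\leq C$ for all $x$ and $t\geq t_0$.
Let $\ell:=1\vee\lfloor r^2/1000\rfloor$, so that $\ell\asymp R^2$.
Put $t_k:=t_0+k\ell$ and $I_k:=[t_k,t_{k+1})$.
We consider $k\leq C_1\log L$, where the constant $C_1$ is chosen at the end.

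\emph{Step 1.} We claim that, with probability at least $1-L^{-20}$, for all these $k$
\begin{equation}
\label{eq:good}
\max_{t_k\leq u\leq t_{k+1}}(m_u-m_{t_k})^2\leq C\,\Psi_{t_k}/L ,
\end{equation}
with $C$ independent of $C_1$.
If $\ell=1$ this always holds, by the Cauchy--Schwarz inequality.
Let $\ell\geq2$, and let $n_k$ be the number of sites which are never empty during $I_k$.
On these sites $v_u-v_{t_k}=m_{t_k}-m_u$ for $t_k\leq u\leq t_{k+1}$.
Hence $n_k(m_u-m_{t_k})^2\leq4\Psi_{t_k}$, and it is enough to show that $n_k\geq cL$.

A site $x$ which is empty at some time in $I_k$ satisfies
\[
\eta_x(t_{k+1})\leq\tilde Q_x:=1+\max_{t_k\leq u\leq t_{k+1}}\ \sum_{u<u'\leq t_{k+1}}\Big(\sum_y\ind_{\{U_y(u')=x\}}-1\Big).
\]
By Doob's inequality $\EE\tilde Q_x\leq1+2\sqrt\ell\leq r/8$.
Choose a constant $K$ with $\EE(\eta_x(t)-Kr)^+\leq r/8$ for $t\geq t_0$, and set
\[
Z:=\sum_x\tilde Q_x+\sum_x(\eta_x(t_{k+1})-Kr)^+ .
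\]
Then $\EE Z\leq N/4$ and $N-1\leq Z+n_kKr$.
The variable $Z$ depends on $O(Lr^2\log L)$ of the $U_y(u)$, and each of them changes it by at most $2$.
McDiarmid's inequality gives $\PP(Z>N/2)\leq e^{-c'L/\log L}$, with $c'$ depending on $C_1$.
Outside this event $n_k\geq L/(4K)$, and the claim follows for large $L$.

\emph{Step 2.} Let $J$ be a large constant integer, and let $V_k$ be the set of sites which are never empty during $[t_k,t_{k+J})$.
By Lemma~\ref{lem:det},
\begin{equation}
\label{eq:rec0}
\Psi_{t_{k+J}}\leq\frac34\Psi_{t_k}+\frac14\sum_{x\in V_k}v_{t_k}(x)^2 .
\end{equation}
By \eqref{eq:tail}, a given site is never empty during $[t_0,t_k)$ with probability at most $Ce^{-ck}$.
For such sites we use $|v_{t_k}(x)|\leq1$.

For every other $x\in V_k$, the last time $u<t_k$ at which $x$ is empty belongs to $I_{k-j}$ for some $1\leq j\leq k$.
By \eqref{eq:phi} we have $v_{t_k}(x)=m_u-m_{t_k}$.
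As $\Psi$ is nonincreasing, \eqref{eq:good} gives
\[
v_{t_k}(x)^2\leq Cj^2\,\Psi_{t_{k-j}}/L .
\]
Given $\cF_{t_{k-j}}$, the probability that $x$ is empty at some time in $I_{k-j}$ and never during $[t_{k-j+1},t_{k+J})$ is at most $Ce^{-c(j+J)}$.
Indeed, on the first event $\eta_x(t_{k-j+1})$ is bounded by the variable $Q_x(\ell)$ of the process restarted at $t_{k-j}$.
This variable has a bounded exponential moment by Lemma~\ref{lem:exp}, and we can apply \eqref{eq:tail} at time $t_{k-j+1}$.

Writing $f_k:=\EE\Psi_{t_k}$, we deduce from \eqref{eq:rec0} that
\[
f_{k+J}\leq\frac34f_k+Ce^{-cJ}\sum_{j=1}^kj^2e^{-cj}f_{k-j}+CLe^{-ck}+2L^{-20}.
\]
Fix $J$ such that $Ce^{-cJ}\sum_{j\geq1}j^2e^{-cj/2}\leq1/16$, and then $\beta\in(0,c/2]$ such that $e^{-\beta J}\geq7/8$.
By induction $f_k\leq C'(Le^{-\beta k}+L^{-20})$ for a large constant $C'$.
It suffices to take $C_1=20/\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
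Two flat configurations in $\Omega$ are joined by a path of at most $N$ steps between adjacent flat configurations.
Consider one step, from $\eta+\ee_x$ to $\eta+\ee_y$.
Take $t$ as in Proposition~\ref{pro:psi}, $t':=\lceil R^2\rceil$ and $0\leq f\leq1$.
By the Markov property and Lemma~\ref{lem:smooth},
\[
\big|P^{t+t'}_{\eta+\ee_x}f-P^{t+t'}_{\eta+\ee_y}f\big|
=\Big|\EE\sum_{x'}v_t(x')\,P^{t'}_{\eta(t)+\ee_{x'}}f\Big|
\leq\frac{\sqrt L}R\,\EE\sum_{x'}|v_t(x')|
\leq\frac LR\sqrt{\EE\Psi_t}\leq\frac{L^{-7}}R .
\]
Since $N\leq LR$, the triangle inequality concludes the proof.
\end{proof}

\section{The fraction of empty sites}
\label{sec:empty}

For $V\subseteq[L]$ let $S_V(t):=\sum_{x\in V}\eta_x(t)^2$, and let $S:=S_{[L]}$.

\begin{lemma}
\label{lem:quad}
For every $t$ and $V$,
\begin{align}
\EE[S(t+1)-S(t)\,|\,\cF_t]&=L\big(1-2rz(t)-z(t)^2\big)-w(t),\label{eq:drift}\\
\Var(S_V(t+1)\,|\,\cF_t)&\leq8\,\EE[S_V(t+1)\,|\,\cF_t]+2L .\label{eq:var}
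\end{align}
\end{lemma}

\begin{proof}
Given $\cF_t$, the increment of $\eta_x$ has mean $w-\ind_{\{\eta_x>0\}}$ and variance $w(1-1/L)$.
So the left side of \eqref{eq:drift} equals $-2Nz+Lw(1-w)+(L-1)w$, as claimed.

For \eqref{eq:var}, fix the destinations of all the moving particles but one, and let $\xi\leq\eta(t+1)$ be the configuration without this particle.
Its destination $U$ contributes $(2\xi_U+1)\ind_{\{U\in V\}}$ to $S_V(t+1)$.
This has second moment at most $2+\frac8L\sum_{x\in V}\xi_x^2$.
At most $L$ particles move, and the Efron--Stein inequality applies.
\end{proof}

\begin{pro}
\label{pro:eq}
For every $N\geq0$, the fraction $z$ of empty sites satisfies
\[
\Var_\nu z\leq C\frac{\log L}L,\qquad 0\leq\zeta(r)-\EE_\nu z\leq C\frac{\log L}L .
\]
\end{pro}

\begin{proof}
Let $\bar z:=\EE_\nu z$.
At stationarity \eqref{eq:drift} has mean zero, which can be written as
\[
(\zeta(r)-\bar z)(\psi(r)+\bar z)=\Var_\nu z+(1-\bar z)/L .
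\]
Hence $\bar z\leq\zeta(r)\leq1/R$, and it is enough to bound the variance.

Run the stationary process and let $F:=Lz(s)$.
By the choice of $s$ and (F2), $\Var\EE[F\,|\,\eta(0)]\leq1$.
We apply the Efron--Stein inequality conditionally on $\eta(0)$.
Resampling $U_y(u)$ has no effect unless $\eta_y(u-1)>0$.
In that case, tag the particle that leaves $y$ at step $u$.
The resampling does not affect the background.
So it increases $F$ by at most $1$, and only if the tagged particle was alone at time $s$ before the resampling.
Summing over $u$ and using stationarity, we get
\[
\Var F\leq1+\sum_y\EE\big[J_y\ind_{\{\eta_y(0)>0\}}\big].
\]
Here $J_y$ is the number of times $t\in[1,s]$ at which the particle that leaves $y$ at step $1$, regarded as tagged, is alone.

If $r\leq1$ then $J_y\leq s\leq C\log L$.
If $r>1$, let $\chi(t)$ be the number of background particles at the site of the tagged particle.
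Given $\cF_t$, the mean increment of $\chi$ is $-z(t)$ when $\chi(t)>0$.
When $\chi(t)=0$ it is $(N-1)/L\geq r/2$, because the tagged particle jumps to a uniform site.
Summing over $1\leq t\leq s$, we obtain
\[
\frac r2\,\EE\big[J_y\ind_{\{\eta_y(0)>0\}}\big]\leq\EE_\nu\nrm\eta+s\bar z\leq CR\log L ,
\]
where $\EE_\nu\nrm\eta\leq CR\log L$ by \eqref{eq:tail}.
In both cases $\Var F\leq CL\log L$.
\end{proof}

We next compare the process with the one obtained by removing its high sites.

\begin{lemma}
\label{lem:loc}
Let $\eta\in\Omega$ and $V\subseteq[L]$.
Suppose that $\xi:=\eta\ind_{V^c}$ is flat, and let $\lambda$ be its density.
Run $\eta(t)$ and $\xi(t)$ with the same variables, and let $z'$ be the fraction of empty sites of $\xi(s)$.
Then
\[
0\leq z'-z(s)\leq\frac{|V|(s+1)}L,\qquad
|\EE z'-\zeta(\lambda)|+\EE(z'-\zeta(\lambda))^2\leq C\frac{\log L}L .
\]
\end{lemma}

\begin{proof}
We have $\eta(t)\geq\xi(t)$.
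The mass of $\eta(t)-\xi(t)$ outside $V$ is initially zero and grows by at most $|V|$ per step.
This gives the first estimate.
The second follows from the choice of $s$ and Proposition~\ref{pro:eq} at density $\lambda$.
\end{proof}

The next proof finds a high site at equilibrium by comparison with independent throws, an idea used in \cite{LS}.

\begin{proof}[Proof of Lemma~\ref{lem:log}]
Here constants may depend on $r_0$.
Choose a set $V$ of at least $L/2$ sites with $\eta_x\leq2r$.
Let $t:=\lceil\delta R^2\log L\rceil$, with $\delta$ a small constant, and consider first the stationary process.
We have $\EE S\leq CLR^2$ by \eqref{eq:tail}.
Summing \eqref{eq:drift} and bounding the martingale term by \eqref{eq:var}, we find
\[
2r\Lambda(t)+\Lambda(t)^2/t\leq2r\Lambda(t)+\sum_{u<t}z(u)^2\leq t+o_\PP(t).
\]
Since $2r\zeta(r)+\zeta(r)^2=1$, this implies $\Lambda(t)/t\leq\zeta(r)(1+o_\PP(1))$.
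Let $\omega:=2\zeta(r)\wedge\frac{1+\zeta(r)}2$, so that $\omega\leq2/R$ and $1-\omega\geq c$.
Then w.h.p.\ at least $n:=\lfloor Lt(1-\omega)\rfloor$ jumps occur by time $t$.

The destinations of successive jumps are independent and uniform.
Let $A_x$ count how many of the first $n$ are equal to $x$.
Then w.h.p.\ $\eta_x(t)\geq A_x-t$ for all $x$.
The binomial variable $A_x$ has mean at least $ct$, and $t+t/R$ exceeds this mean by at most $3t/R+1$.
By the standard lower bound on binomial tails given by Stirling's formula,
\[
\PP(A_x\geq t+t/R)\geq ce^{-Ct/R^2}\geq c'L^{-1/2}
\]
if $\delta$ is small.
These events are pairwise negatively correlated \cite{DR}, so by Chebyshev's inequality w.h.p.\ one of them occurs with $x\in V$.
Thus $\nu(\max_{x\in V}\eta_x\geq\delta R\log L)\to1$.

Now start from $\eta$ and let $t':=\lfloor cR^2\log L\rfloor$.
By \eqref{eq:lin}, $\eta_x(t')\leq2r+1+2\max_{u\leq t'}|M_x(u)|$ for $x\in V$.
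Use Doob's inequality and \eqref{eq:mgf} with $\beta=\pm7/(\delta R)$.
If $c$ is small enough in terms of $\delta$, the last maximum exceeds $\frac\delta3R\log L$ with probability at most $2L^{-2}$.
So w.h.p.\ $\max_{x\in V}\eta_x(t')<\delta R\log L$.
\end{proof}

\section{Dissolution time}
\label{sec:dis}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
Write $H=H_\eta$.
By passing to subsequences, we may assume that $r\to\infty$ or that $r$ is bounded.

\emph{Suppose that $r\to\infty$.}
By \eqref{eq:tail}, $\EE S(u)\leq N\,\EE\nrm{\eta(u)}\leq CNh$ for all $u$.
By \eqref{eq:var}, the martingale part of $S(t)$ has variance at most $CtNh=o(N^2h^2)$.
Therefore \eqref{eq:drift} gives
\[
S(t)-S(0)=Lt-2N\Lambda(t)-L\sum_{u<t}z(u)^2+o_\PP(Nh).
\]
By \eqref{eq:str}, w.h.p.\ $S(t)$ differs from $\sum_x((\eta_x-\Lambda(t))^+)^2$ by at most $2ND=o(Nh)$.
Differentiation in $\Lambda$ shows that
\[
2N\Lambda+\sum_x\big[((\eta_x-\Lambda)^+)^2-\eta_x^2\big]=2L\int_0^\Lambda H(u)\,du .
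\]
Hence
\[
t=2\int_0^{\Lambda(t)}H(u)\,du+\sum_{u<t}z(u)^2+o_\PP(rh).
\]
As $H=r$ on $[h,\infty)$, we get $\Lambda(t)=O_\PP(h)=o_\PP(rh)$.
Both $\sum_{u<t}z(u)^2$ and $\int_0^{\Lambda(t)}\zeta(H(u))\,du$ lie in $[0,\Lambda(t)]$.
Since $\psi(H)=2H+\zeta(H)$, the claim follows.

\emph{Suppose that $r$ is bounded.}
Fix $\delta>0$.
The following estimates are uniform in $u\in[\delta h,KRh]$, with constants depending on $\delta$, $K$ and the bound on $r$.
By Lemma~\ref{lem:exp}, w.h.p.\ $\Lambda(u)\geq ch$.
The set $V:=\{x\colon\eta_x>\Lambda(u)-D\}$ then has $O(N/h)$ elements.
By \eqref{eq:lin}, (F1) and (F3), w.h.p.\ the restriction of $\eta(u)$ to $V^c$ is flat.
By \eqref{eq:str}, its density differs from
\[
H(\Lambda(u))=r-\frac1L\sum_{x\in V}(\eta_x-\Lambda(u))^+
\]
by at most $|V|D/L=o(1)$.
Also $|V|s/L=o(1)$.
Lemma~\ref{lem:loc}, applied at time $u$, gives
\[
z(u+s)=\zeta\big(H(\Lambda(u))\big)+o_\PP(1).
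\]
Since $H'(u')\leq r/u'$, the function $H$ varies by $o(1)$ on $[\Lambda(u),\Lambda(u)+s+1]$.
Therefore
\[
G_\eta(\Lambda(u+s+1))-G_\eta(\Lambda(u+s))=1+o_\PP(1).
\]
All increments of $G_\eta(\Lambda(\cdot))$ are bounded by $2R$, so this convergence holds in $L^1$.
Summing, we get $\EE|G_\eta(\Lambda(t))-t|\leq2R(\delta h+s+1)+o(h)$, and we let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Start from $N\ee_1$, and define
\[
m(t):=N-\eta_1(t),\qquad\lambda_t:=m(t)/L,\qquad G(m):=L\int_0^{m/L}\psi(\lambda)\,d\lambda .
\]
For $t\leq\tau_*$ we have $m(t)=\Lambda(t)-M_1(t)$.
Let $t_*:=\lceil2T_*\rceil\leq CLrR$ and $n:=\tau_*\wedge t_*$, and put
\[
Y_t:=z(t)\big(z(t)-\zeta(\lambda_t)\big),\qquad
\mathcal N:=\sum_{t<n}\psi(\lambda_t)\big(M_1(t+1)-M_1(t)\big).
\]

\emph{Step 1: a martingale decomposition.}
Let $t<\tau_*$.
Since $|G''|\leq2/L$,
\[
G(m(t+1))-G(m(t))=\psi(\lambda_t)\big(z(t)-M_1(t+1)+M_1(t)\big)+\rho_t,\qquad\EE\big[|\rho_t|\,\big|\,\cF_t\big]\leq2/L .
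\]
Let $S':=S_{[L]\setminus\{1\}}$.
The drift of $\eta_1^2$ is $-2\eta_1(t)z(t)+O(1)$, so by \eqref{eq:drift}
\[
\frac1L\EE[S'(t+1)-S'(t)\,|\,\cF_t]=1-2\lambda_tz(t)-z(t)^2+O(1/L).
\]
As $\psi-2\lambda=\zeta$, the drift of $G(m)+S'/L$ is $1-Y_t+O(1/L)$.

For $x\neq1$ we have $\eta_x(t)\leq Q_x(t)$.
Hence $\EE S'(t)\leq CLR^2$, and by \eqref{eq:var} the martingale part of $S'(n)/L$ has variance at most $Ct_*R^2/L\leq CR^4$.
By (F1), w.h.p.\ $S'(n)/L\leq(AR\log L)^2$.
Summing over $t<n$ we obtain
\begin{equation}
\label{eq:dec}
n=G(m(n))+\mathcal N+\sum_{t<n}Y_t+O_\PP(R^2\log^2L).
\end{equation}

\emph{Step 2: the error term.}
We claim that
\begin{equation}
\label{eq:err}
\sum_{t<n}Y_t=O_\PP\big(R^2(R\wedge L^{9/20})\log^2L\big).
\end{equation}
For $t\geq s$, apply Lemma~\ref{lem:loc} at time $t-s$ with $V=\{1\}$, and call $z'_t$ the resulting variable.
Let $\zeta_t:=\zeta(\lambda_{t-s})$.
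Put $\Delta_t:=z'_t-\zeta_t$ if $t-s<n$ and $\eta(t-s)\ind_{V^c}$ is flat, and $\Delta_t:=0$ otherwise.
By (F1), w.h.p.\ the first alternative holds for all $s\leq t<n$.
The variable $\Delta_t$ is $\cF_t$-measurable, it vanishes for $t\geq n+s$, and
\begin{equation}
\label{eq:Del}
\big|\EE[\Delta_t\,|\,\cF_{t-s}]\big|+\EE[\Delta_t^2\,|\,\cF_{t-s}]\leq\kappa:=C\frac{\log L}L,\qquad\kappa t_*\leq CR^2\log L .
\end{equation}

Suppose first that $R\leq L^{9/20}$.
The number of arrivals at site $1$ in $s$ steps exceeds $3s$ with probability at most $e^{-s}\leq L^{-10}$.
So w.h.p.\ $|m(t)-m(t-s)|\leq3s$ for all $s\leq t\leq t_*$.
Together with $|z(t)-z_t'|\leq(s+1)/L$, this shows that w.h.p., for $s\leq t<n$,
\[
\big|Y_t-(\zeta_t\Delta_t+\Delta_t^2)\big|\leq C\frac sL\big(z(t)+|\Delta_t|\big).
\]
We have $\EE\Lambda(n)=\EE m(n)\leq N$.
Hence the sum of the right sides is $O_\PP(sr+st_*\sqrt\kappa/L)=O_\PP(sR)$.
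The times $t<s$ and $n\leq t<n+s$ contribute $O(s)$.
By \eqref{eq:Del}, $\sum_t\Delta_t^2$ and $\sum_t\zeta_t\EE[\Delta_t\,|\,\cF_{t-s}]$ are $O_\PP(\kappa t_*)$.
Finally, the variables $\zeta_t(\Delta_t-\EE[\Delta_t\,|\,\cF_{t-s}])$ are uncorrelated at distance $s$ or more.
So their sum has second moment at most $2s\kappa t_*\leq CR^4\log^2L$.
This proves \eqref{eq:err} in the first case.

Suppose now that $R>L^{9/20}$.
Let $t_0$ be the first time at which $\Lambda(t)\geq r^2L^{2/5}$.
Since $|Y_t|\leq z(t)$, the times $t<t_0+s$ contribute at most $r^2L^{2/5}+s+1$.
By (F3), $\max_{t\leq t_*}|M_1(t)|=o_\PP(r^2L^{2/5})$.
So w.h.p.\ $\lambda_t\geq r^2L^{-3/5}/2\geq cL^{3/10}$ for $t_0\leq t\leq n$.
As $z(t)\leq z_t'$ and $\zeta(\lambda)\leq1/\lambda$, for $t_0+s\leq t<n$ we then have
\[
|Y_t|\leq(z_t')^2+\zeta(\lambda_t)^2\leq2\Delta_t^2+CL^{-3/5}.
\]
The sum of these terms is $O_\PP(R^2L^{2/5})$, and \eqref{eq:err} is proved.

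\emph{Step 3: the central limit theorem.}
Recall that $\sigma\asymp\sqrt L\,rR$ and $r\geq L^{-2/5}$.
Thus the errors in \eqref{eq:dec} and \eqref{eq:err} are $o_\PP(\sigma)$.
Moreover $\EE\mathcal N^2$ and $\EE M_1(n)^2$ are at most $\psi(r)^2(1\wedge r)t_*\leq C\sigma^2$.
Since $G(m(n))\leq T_*$ and $\sigma=o(T_*)$, equation \eqref{eq:dec} shows that w.h.p.\ $n<t_*$.
Consequently $n=\tau_*$ w.h.p., and
\begin{equation}
\label{eq:tau}
\tau_*=T_*+\mathcal N+o_\PP(\sigma).
\end{equation}

The fourth moments of the increments of $\mathcal N$ add up to at most $CR^4(1\wedge r)t_*\leq CR^2\sigma^2=o(\sigma^4)$.
Their conditional variances add up to $(1-1/L)\mathcal V$, where
\[
\mathcal V:=\sum_{t<n}\psi(\lambda_t)^2w(t).
\]
It remains to show that $\mathcal V/\sigma^2\to1$ in probability.
We may assume that $r\to0$ or that $r$ is bounded below.

If $r\to0$, then $\psi(\lambda_t)\to1$ uniformly, and by \eqref{eq:tau}
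\[
\sum_{t<\tau_*}w(t)=\tau_*-N-M_1(\tau_*)=T_*-N+O_\PP(\sigma).
\]
Since $T_*-N\sim Lr^2/2\sim\sigma^2\to\infty$, we are done.

If $r$ is bounded below, we apply Lemma~\ref{lem:lln} to $N\ee_1$, for which $G_\eta=G$ on $[0,N]$.
Its conclusion is uniform in $t\leq t_*$, because $\Lambda$ is monotone.
By (F3), $m(t)=\Lambda(t)+o_\PP(N)$, and hence $G(m(t))=t+o_\PP(T_*)$, uniformly in $t\leq n$.
For $0\leq u\leq u'\leq N$ we have $G(u')-G(u)\geq G(u'-u)\geq T_*(u'-u)^2/N^2$.
So $m(t)=G^{-1}(t\wedge T_*)+o_\PP(N)$ uniformly in $t\leq n$.
The change of variable $t=G(L\lambda)$ and a Riemann sum in $\Lambda(t)$ give, respectively,
\[
\sum_{t<n}\psi(\lambda_t)^2=L\int_0^r\psi^3\,d\lambda+o_\PP(R^2T_*),\qquad
\sum_{t<n}\psi(\lambda_t)^2z(t)=L\int_0^r\psi^2\,d\lambda+o_\PP(R^2N).
\]
Both errors are $o_\PP(\sigma^2)$, and the difference of the main terms is $\sigma^2$.
\end{proof}

\section{Very low density}
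\label{sec:low}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Here $r\leq L^{-2/5}$, $Lr^2\leq L^{1/5}$ and $Lr^3\to0$.
Let $\pi_k$ be the Maxwell--Boltzmann law of $k$ particles placed independently and uniformly.
Since $w\leq r$, we have $\EE[r^{-B_x(t+1)}\,|\,\cF_t]\leq e$, and hence $\EE\,r^{-W_x(t)}\leq(er)^t$.
By Markov's inequality and a union bound,
\begin{equation}
\label{eq:sp}
\PP(\eta_x+W_x(t)\geq1)\leq e^tr^{t+1-\eta_x},\qquad\PP(Q_x(t)\geq j)\leq Cr^j\quad(j\geq2).
\end{equation}

Call $\xi\in\Omega$ \emph{thin} if $\nrm\xi\leq2$ and at most $L^{1/4}+1$ sites contain two particles.
We claim that $\Vert P^2_\xi-\pi_N\Vert\to0$ uniformly over thin $\xi$.
With probability $1-O(L^{1/4}r)$, no particle lands in the first step on the support of $(\xi-1)^+$.
In this case $(\xi(1)-1)^+=(B(1)-1)^+$.
W.h.p.\ the latter is the indicator of a set of $j\leq L^{1/4}$ sites, and given $j$ this set is uniform.
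So its law is within $j^2/L$ of $\pi_j$.
The second step adds $N-j$ independent uniform particles, which proves the claim.

Let $\eta\in\Omega$ satisfy $\eta_1=\nrm\eta$, and let $t\geq3N/4$.
For $x\neq1$ we have $\eta_x\leq N/2\leq2t/3$.
Since $L(er^{1/3})^t\to0$, \eqref{eq:lin} and \eqref{eq:sp} show that w.h.p.\ either $\eta(t)$ is thin or $\eta_1(t)\geq3$.
If $\eta_1(t)\geq3$, then $\tau_1>t+2$ or $Q_1(t)\geq3$.
By the claim and \eqref{eq:worst},
\[
\Vert P^{t+2}_\eta-\pi_N\Vert\leq\PP(\tau_*>t+2)+o(1),
\]
uniformly in $\eta$ and $t\geq3N/4$.
Letting $t\to\infty$ shows that $\Vert\nu-\pi_N\Vert=o(1)$.
As $\tau_*\geq N$, it follows that $d(t)\leq\PP(\tau_*>t)+o(1)$ for all $t$.
Conversely $\nu(\eta_1>0)\leq r$, so $d(t)\geq\PP(\tau_*>t)-r$.

It remains to find the law of $\tau_*$.
Start from $N\ee_1$, and let $\Pi':=\eta_1(N)=\sum_{u\leq N}B_1(u)$, so that $\EE\Pi'\leq Nr$.
For $1\leq u\leq N$, the number $Lw(u-1)$ of occupied sites satisfies
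\[
0\leq u-Lw(u-1)\leq\Pi'+\sum_{x\neq1}(Q_x(u-1)-1).
\]
By \eqref{eq:sp}, the right side has mean at most $CLr^2$.
So we can couple the variables $B_1(u)$, $u\leq N$, with independent binomials of parameters $u$ and $1/L$, with probability of failure at most $CNr^2=CLr^3\to0$.
The sum of these binomials is binomial with parameters $N(N+1)/2$ and $1/L$.
Its law is within $o(1)$ of the law of $\Pi$ in total variation.

Finally, the probability that site $1$ receives a particle in the $\Pi'$ steps after time $N$ is at most $r\,\EE\Pi'\to0$.
Hence w.h.p.\ $\tau_*=N+\Pi'$, and the lemma follows.
\end{proof}

\end{document}
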